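\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\Ecc}{\textsc{Ecc}}

\title{Simple quasilinear-time algorithm for the diameter\\ and all eccentricities on median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg\'e, Ducoffe and Habib proved that all eccentricities of an $n$-vertex median graph can be computed in time $O(n^{1.6408}\log^{O(1)}n)$, and later lowered this bound to $O(n\log^4 n)$. We give a short proof of both results.

Our algorithm repeats a single step. It finds at most $\log n$ disjoint convex sets, each holding at most half of the vertices, and makes one recursive call on each. The eccentricities of all other vertices are given by a formula. The algorithm is deterministic and runs in time $O(dm\log n)=O(n\log^3 n)$, where $m$ is the number of edges and $d$ the dimension. The only result used without proof is the classical fact that median graphs embed isometrically into hypercubes.
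\end{abstract}

\section{Introduction}\label{sec:intro}

Median graphs are a common generalization of trees, grids and hypercubes. They occur in algebra, concurrency theory and phylogenetics~\cite{BaCh08}, and in geometry as the graphs of CAT(0) cube complexes~\cite{Ch00}. A graph is \emph{median} if any three vertices have exactly one vertex that lies on a shortest path between each two of them.

The \emph{eccentricity} of a vertex is its largest distance to another vertex, and the \emph{diameter} is the largest eccentricity. This article gives an elementary explanation of why these parameters can be computed quickly on median graphs. Throughout, $n$ and $m$ are the numbers of vertices and edges, and the \emph{dimension} $d$ is the largest dimension of an induced hypercube. Logarithms are in base~2, and $\tilde O$ hides powers of $\log n$.

\subsection{State of the art}

One Breadth First Search (BFS) per vertex gives all eccentricities in time $O(nm)$. On general sparse graphs, an $O(n^{2-\varepsilon})$-time algorithm for the diameter would refute the Strong Exponential Time Hypothesis~\cite{RoWi13}. For median graphs, B\'en\'eteau, Chalopin, Chepoi and Vax\`es~\cite{BCCV22} minimized the sum of distances to all vertices in linear time, and asked about the diameter. Berg\'e and Habib~\cite{BeHa21} computed all eccentricities in linear time when $d$ is bounded.

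The first truly subquadratic algorithm for all median graphs is due to Berg\'e, Ducoffe and Habib~\cite{BDH24}. Their main theorem states that a combinatorial algorithm finds all eccentricities in time $\tilde O(n^{1.6408})$. The proof combines partition refinement on simplex graphs, three families of labels indexed by hypercubes, a decomposition along large edge cuts, and extremal bounds on cliques and minimal set covers.

The same authors then obtained time $O(n\log^4 n)$, for a vertex-weighted version of the problem~\cite{BDH25}. To our knowledge, this is the simplest proof of their first theorem so far, and it is the work closest to ours. It considers the natural edge cuts of a median graph, called $\Theta$-classes, and has two cases. If some $\Theta$-class is sufficiently balanced, both sides are solved recursively and the answers are merged. Otherwise, a second and more technical procedure exploits the structure of graphs with no balanced class. It works around their unique \emph{centroid}, the vertex minimizing the sum of distances.

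\subsection{Contributions}

We show that one recursive step handles every median graph.

\begin{itemize}
\item All weighted eccentricities of a median graph can be computed by a deterministic combinatorial algorithm in time $O(dm\log n)=O(n\log^3 n)$: Theorem~\ref{th:main}, Section~\ref{subsec:analysis}.
\end{itemize}

This implies the main theorem of~\cite{BDH24} and the eccentricity theorem of~\cite{BDH25}; see Table~\ref{tab:results}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Running time & Vertex weights\\
\hline
Berg\'e, Ducoffe and Habib~\cite{BDH24} & $\tilde O(n^{1.6408})$ & no\\
\hline
Berg\'e, Ducoffe and Habib~\cite{BDH25} & $O(n\log^4 n)$ & yes\\
\hline
This article & $O(n\log^3 n)$ & yes\\
\hline
\end{tabular}
\caption{Computing all eccentricities of a median graph}
\label{tab:results}
\end{table}

Here is the step. Take a centroid $r$ and a vertex $z$ farthest from $r$. If a shortest path from $u$ to $z$ passes through $r$, then $z$ is also farthest from $u$, and $u$ is settled. Every other vertex lies beyond one of the at most $d$ edges that lead from $r$ towards $z$. These vertices therefore split into at most $d$ convex \emph{slices}, each of size at most $n/2$. For each slice, we record the whole graph in weights on that slice, and recurse.

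Several ingredients come from~\cite{BDH25}: the vertex weights, their transfer through gates, and the slices cut around a centroid in the direction of a farthest vertex. In that paper, slices serve only for graphs with no balanced class. Our contribution is the way the recursion is arranged. Since the \emph{whole} graph is projected onto a slice, a single call on that slice returns final values. The analysis then needs only that the slices are disjoint and that each has at most $n/2$ vertices, which holds at a centroid of \emph{any} median graph.

As a result, the proof has no balance threshold, no case distinction and no merging of answers. It uses neither orthogonal $\Theta$-classes nor boundaries of halfspaces, and it does not rely on the linear-time algorithms of~\cite{BCCV22}.

\subsection{Organization}

Section~\ref{sec:median} proves four known facts about median graphs. Section~\ref{sec:algo} contains the algorithm and its analysis, and a reader who knows these facts can start there. Section~\ref{sec:conclusion} lists some remaining questions.

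\section{Median graphs}\label{sec:median}

Graphs are finite, simple, undirected and connected, and are given by adjacency lists. Additions and comparisons take unit time. Running times are stated for $n\ge 2$, so that $d\geq 1$ and $n=O(m)$.

\subsection{$\Theta$-classes and halfspaces}

Let $G=(V,E)$ be a graph with distance $d(\cdot,\cdot)$. The \emph{interval} of $u,v\in V$ is
\[
I(u,v)=\{x\in V : d(u,x)+d(x,v)=d(u,v)\}.
\]
A set $S\subseteq V$ is \emph{convex} if it contains $I(u,v)$ for all $u,v\in S$. An intersection of convex sets is convex.

\begin{definition}[Median graph]
The graph $G$ is \emph{median} if, for all $x,y,z\in V$, the set $I(x,y)\cap I(y,z)\cap I(z,x)$ consists of one vertex, denoted by $\mu(x,y,z)$.
\end{definition}

From now on, $G$ is median. If $S$ is nonempty and convex, then the induced subgraph $G[S]$ has the same distances and intervals as $G$ between vertices of $S$. Hence it is median, of dimension at most $d$. The following classical theorem is our only outside ingredient.

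\begin{theorem}[Hypercube embedding~\cite{Mu78,Mu80}]\label{th:embedding}
For some $q$, the vertices of $G$ can be identified with vectors of $\{0,1\}^q$ so that $d(u,v)$ is the number of coordinates in which $u$ and $v$ differ.
\end{theorem}

The vectors appear only in proofs and are never computed. By complementing coordinates, we may take any prescribed vertex to be the zero vector. Every edge flips one coordinate, and the edges that flip coordinate $i$ form the \emph{$\Theta$-class} $E_i$. Three properties follow at once.

\begin{itemize}
\item[(P1)] A vertex lies in $I(u,v)$ if and only if it agrees with $u$ and $v$ wherever these two agree. So $\mu(x,y,z)$ is the coordinatewise majority of $x,y,z$.
\item[(P2)] A shortest $(u,v)$-path has one edge in $E_i$ if $u_i\ne v_i$, and none otherwise. Opposite edges of a 4-cycle belong to the same class.
\item[(P3)] For an edge $uv\in E_i$, the \emph{halfspace} $W(v,u)=\{x\in V: d(x,v)<d(x,u)\}$ equals $\{x\in V: x_i=v_i\}$. It is convex by (P1), and so is its complement $W(u,v)$.
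\end{itemize}

\subsection{Gates and hypercubes}

The next two lemmas are standard~\cite{Mu80,BaCh08}.

\begin{lemma}[Gates]\label{le:gate}
Let $S$ be a nonempty convex set, let $v\in V$, and let $g$ be a vertex of $S$ closest to $v$. Then $d(u,v)=d(u,g)+d(g,v)$ for every $u\in S$.
\end{lemma}

\begin{proof}
The vertex $\mu(u,g,v)$ lies in $I(u,g)\subseteq S$ and in $I(g,v)$. By the choice of $g$, it equals $g$. Hence $g\in I(u,v)$.
\end{proof}

In particular, $g$ is unique. It is called the \emph{gate} of $v$ in $S$ and is denoted by $g_S(v)$. One BFS started simultaneously from all vertices of $S$ finds $g_S(v)$ and $d(v,g_S(v))$ for all $v\in V$, in time $O(m)$.

\begin{lemma}[Few directions]\label{le:directions}
For all $r,z\in V$, at most $d$ neighbors of $r$ lie in $I(r,z)$. Moreover, $d\le\log n$ and $m\le dn$.
\end{lemma}

\begin{proof}
Take $r=0$. The neighbors in question are unit vectors $e_i$, for $i$ in some set $J$, and $z_i=1$ for all $i\in J$. If the support of a vertex $x$ is contained in $J$ and $i\in J$, then by (P1) the vertex $\mu(x,e_i,z)$ is $x$ with coordinate $i$ set to~1. Starting from $x=0$, we see that all vectors with support in $J$ are vertices. They induce a hypercube, so $|J|\le d$.

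Clearly $2^d\le n$. Finally, fix $z$ and charge each edge to its endpoint farther from $z$. Each vertex is charged at most $d$ times.
\end{proof}

\subsection{Centroids}

Let $F(u)=\sum_{x\in V}d(u,x)$. A \emph{centroid} is a vertex minimizing $F$; it is also known as a median vertex of $G$. The next lemma is the easy direction of the majority rule of~\cite{BaBa84}.

\begin{lemma}[Halving]\label{le:halving}
If $r$ is a centroid and $v$ is a neighbor of $r$, then $|W(v,r)|\le n/2$.
\end{lemma}

\begin{proof}
Moving along an edge from $u$ to $v$ decreases the distance to each vertex of $W(v,u)$ by one, and increases all other distances by one. Thus
\begin{equation}\label{eq:F}
F(v)-F(u)=n-2\,|W(v,u)|.
\end{equation}
For $u=r$, the left-hand side is nonnegative.
\end{proof}

A centroid can be found in time $O(m)$~\cite{BCCV22}. A weaker bound is enough for us, and we prove it in full. The first step of the proof is the plain BFS algorithm for $\Theta$-classes from~\cite{BCCV22}.

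\begin{lemma}[Finding a centroid]\label{le:centroid}
A centroid can be computed in time $O(dm)$.
\end{lemma}

\begin{proof}
Run a BFS from any vertex $v_0$. Take $v_0=0$ and put $H_i=\{x\in V:x_i=1\}$. The \emph{predecessors} of a vertex $v$ are its neighbors in $I(v_0,v)$. There are at most $d$ of them, by Lemma~\ref{le:directions}.

\emph{Step 1: the $\Theta$-classes.} Scan the vertices $v\neq v_0$ in BFS order, and color each edge $uv$ from a predecessor $u$ as follows. If $u$ is the only predecessor of $v$, use a new color. Otherwise, pick another predecessor $u'$. Then $u$ and $u'$ have a common predecessor $t=\mu(v_0,u,u')$, which we find in time $O(d)$ by intersecting their predecessor lists. Give $uv$ the color of $tu'$, the opposite edge of the 4-cycle $tuvu'$.

By (P2), edges of the same color are in the same class. Conversely, suppose that $uv\in E_i$ receives a new color. Then $v$ is the gate of $v_0$ in $H_i$. Otherwise, a shortest path from $v$ to that gate would start with a predecessor of $v$ inside $H_i$, whereas the only predecessor $u$ is outside $H_i$. So at most one edge of $E_i$ receives a new color, and the color classes are exactly the $\Theta$-classes.

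\emph{Step 2: the values of $F$.} In the BFS tree, let $p(v)$ be the parent of $v$ and $n_v$ the size of the subtree rooted at $v$. By (P2), the tree path from $x$ to $v_0$ has one edge in $E_i$ if $x\in H_i$, and none otherwise. Summing over $x$ gives
\[
|H_i|=\sum_{v\,:\;p(v)v\in E_i} n_v ,
\]
so all sizes $|H_i|$ are obtained in time $O(n)$. The BFS gives $F(v_0)$. By~\eqref{eq:F}, we have $F(v)=F(p(v))+n-2|H_i|$ when $p(v)v\in E_i$. One pass down the tree yields all values of $F$, and we return a minimizer.
\end{proof}

\section{Quasilinear-time algorithm for all eccentricities}\label{sec:algo}

As in~\cite{BDH25}, we allow weights $\omega:V\to\mathbb N$ and compute the \emph{weighted eccentricities}
\[
\ecc_{G,\omega}(u)=\max_{v\in V}\bigl(d(u,v)+\omega(v)\bigr).
\]
The usual eccentricities correspond to $\omega=0$.

\subsection{Projection onto a convex set}

With suitable weights, any convex set becomes an independent instance of the problem.

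\begin{definition}[Projected weights]
For a nonempty convex set $S$ and $x\in S$, let
\[
\omega_S(x)=\max\{\,d(x,v)+\omega(v) : v\in V,\ g_S(v)=x\,\}.
\]
\end{definition}

The maximum is over a nonempty set, since $g_S(x)=x$. One BFS from $S$ computes $\omega_S$ in time $O(m)$.

\begin{lemma}[Projection]\label{le:projection}
For every $u\in S$, we have $\ecc_{G,\omega}(u)=\ecc_{G[S],\omega_S}(u)$.
\end{lemma}

\begin{proof}
Group the vertices $v\in V$ by their gate $x$ and apply Lemma~\ref{le:gate}:
\[
\ecc_{G,\omega}(u)=\max_{x\in S}\ \max_{v\,:\,g_S(v)=x}\bigl(d(u,x)+d(x,v)+\omega(v)\bigr)=\max_{x\in S}\bigl(d(u,x)+\omega_S(x)\bigr).\qedhere
\]
\end{proof}

\subsection{Slices around a centroid}

Let $r$ be a centroid of $G$; it does not depend on $\omega$. Choose a vertex $z$ such that $d(r,z)+\omega(z)=\ecc_{G,\omega}(r)$. Let $r_1,\dots,r_k$ be the neighbors of $r$ in $I(r,z)$, in any order. We have $k\le d$ by Lemma~\ref{le:directions}, and $k=0$ is allowed.

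\begin{definition}[Slices]
For $1\le j\le k$, the \emph{slice} $S_j$ is the set of vertices $u$ for which $j$ is the least index with $d(u,r_j)<d(u,r)$. The set of vertices that have no such index is denoted by $R$.
\end{definition}

The sets $S_1,\dots,S_k,R$ partition $V$. Figure~\ref{fig:slices} shows an example.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[blue!12,rounded corners] (1.6,-0.4) rectangle (2.55,2.55);
\fill[red!12,rounded corners] (-0.45,1.55) rectangle (1.4,2.55);
\fill[black!7,rounded corners] (-0.45,-0.4) rectangle (1.4,1.4);
\foreach \i in {0,1,2}{
  \draw[thick] (\i,0) -- (\i,2);
  \draw[thick] (0,\i) -- (2,\i);
  \foreach \j in {0,1,2}{\fill (\i,\j) circle (2.2pt);}
}
\node[below left] at (1,1) {$r$};
\node[below left] at (2,1) {$r_1$};
\node[below left] at (1,2) {$r_2$};
\node[below left] at (2,2) {$z$};
\foreach \j in {0,1,2}{\node[blue] at (2.3,\j) {$2$};}
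\node[red] at (0,2.3) {$2$};
\node[red] at (1,2.3) {$3$};
\node[blue] at (2.9,1) {$S_1$};
\node[red] at (-0.8,2.05) {$S_2$};
\node at (-0.8,0.5) {$R$};
\end{tikzpicture}
\caption{The slices of a grid with $\omega=0$, and their projected weights}
\label{fig:slices}
\end{figure}

\begin{lemma}[Slices]\label{le:slices}
Each slice is a nonempty convex set with at most $n/2$ vertices. Every $u\in R$ satisfies
\[
\ecc_{G,\omega}(u)=d(u,r)+\ecc_{G,\omega}(r).
\]
\end{lemma}

\begin{proof}
We have $S_j=W(r_j,r)\cap\bigcap_{\ell<j}W(r,r_\ell)$. This set contains $r_j$, is convex by (P3), and has at most $n/2$ vertices by Lemma~\ref{le:halving}.

Let $u\in R$ and $y=\mu(u,r,z)$. Suppose that $y\ne r$. The vertex following $r$ on a shortest $(r,y)$-path lies in both $I(r,z)$ and $I(r,u)$. It is therefore some $r_j$ with $d(u,r_j)<d(u,r)$, which contradicts $u\in R$. So $r=y\in I(u,z)$, and
\[
\ecc_{G,\omega}(u)\ \ge\ d(u,z)+\omega(z)\ =\ d(u,r)+\ecc_{G,\omega}(r).
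\]
The reverse inequality is the triangle inequality.
\end{proof}

\subsection{Algorithm and analysis}\label{subsec:analysis}

Algorithm~\ref{algo:ecc} applies Lemma~\ref{le:slices} to $R$ and Lemma~\ref{le:projection} to each slice.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A median graph $G=(V,E)$ and weights $\omega:V\to\mathbb N$.}
\KwOut{The value $\ecc_{G,\omega}(u)$ for every $u\in V$.}
If $V$ has a single vertex $u$, output $\omega(u)$ and stop.\;
Compute a centroid $r$.\;
By a BFS from $r$, find $z$ maximizing $d(r,z)+\omega(z)$.\;
By a BFS from $z$, find the neighbors $r_1,\dots,r_k$ of $r$ in $I(r,z)$.\;
By a BFS from each $r_j$, compute $S_1,\dots,S_k$ and $R$.\;
For each $u\in R$, output $d(u,r)+d(r,z)+\omega(z)$.\;
For each $j$, compute $\omega_{S_j}$ by a BFS in $G$ from $S_j$, and call $\Ecc(G[S_j],\omega_{S_j})$.\;
\caption{$\Ecc(G,\omega)$}
\label{algo:ecc}
\end{algorithm}

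\begin{theorem}[All weighted eccentricities]\label{th:main}
Algorithm~\ref{algo:ecc} computes all weighted eccentricities of a median graph in time $O(dm\log n)$, which is $O(n\log^3 n)$.
\end{theorem}

\begin{proof}
Correctness follows by induction on $n$. The values output for $R$ are correct by Lemma~\ref{le:slices}. Each $G[S_j]$ is a smaller median graph, so the call on it outputs $\ecc_{G[S_j],\omega_{S_j}}(u)$ for every $u\in S_j$. By Lemma~\ref{le:projection}, this value is $\ecc_{G,\omega}(u)$.

Consider a call on a subgraph with $m'\ge1$ edges. Apart from its recursive calls, it finds one centroid, runs at most $2d+2$ searches, and builds the disjoint subgraphs induced by its slices. By Lemma~\ref{le:centroid}, this takes time $O(dm')$. A call on a single vertex takes constant time.

The calls at depth $h$ of the recursion are made on vertex-disjoint subgraphs of $G$, so together they take time $O(dm)$. By Lemma~\ref{le:slices}, each of these subgraphs has at most $n/2^h$ vertices, so $h\le\log n$. The total time is $O(dm\log n)$. Lemma~\ref{le:directions} gives $dm\le n\log^2 n$.
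\end{proof}

The numbers involved stay small. By Lemma~\ref{le:projection}, a projected weight never exceeds the weighted eccentricity of its vertex in the original instance, and the values of $F$ are at most $n^2$. In particular, for $\omega=0$ all numbers have $O(\log n)$ bits. This case gives the main theorem of~\cite{BDH24}.

\begin{corollary}
A deterministic combinatorial algorithm computes all eccentricities of any median graph, and hence its diameter and radius, in time $O(n\log^3 n)$. In particular, it runs in time $\tilde O(n^{1.6408})$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The eccentricities of a median graph can be computed by a centroid decomposition, much as on a tree. In a tree, one branch at the centroid leads towards the farthest vertex. In a median graph, at most $d$ halfspaces do.

It remains to decide whether time $O(m)$ is possible. For bounded $d$ it is~\cite{BeHa21}, while our bound is $O(n\log n)$ in that case. A first step would be to project the weights onto all slices at once in time $O(m)$. Together with the linear-time centroid algorithm of~\cite{BCCV22}, and a linear-time computation of the slices, this would give $O(m\log n)$. We have not treated the reach centralities studied in~\cite{BDH24}, and it would be interesting to know whether a similar recursion applies to them.

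\end{document}
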